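# Dyck words and the principal Terwilliger module of a rooted tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Fan, Ito, Karimi and Xu showed that the principal Terwilliger module of a rooted tree is spanned by the orbit sums and determines the tree. We derive both results in about a page from one identity and the linear independence of characters. Their theorem also asserts that every connected graph with the principal module of a tree is a tree. That clause is false, as the 4-cycle shows. It holds exactly when the two graphs have equally many vertices, so the standard module does recognize a rooted tree among all connected graphs. An appendix determines the trees for which the original statement holds unchanged.

## 1. Introduction

A *rooted graph* $\Gamma$ is a finite connected simple graph with vertex set $X$ and a root $x_0$. Let $V=\mathbb CX$, with $X$ as an orthonormal basis, and put $\underline Y=\sum_{y\in Y}y$ for $Y\subseteq X$. The *level* $X_i$ is the set of vertices at distance $i$ from $x_0$, and $E_i^*$ is the orthogonal projection onto $\mathbb CX_i$.

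The *Terwilliger algebra* $T$ is generated by the adjacency matrix $A$ and the $E_i^*$. Its *standard module* is $V$ and its *principal module* is $W_0=Tx_0$. The group $H$ of automorphisms of $\Gamma$ fixing $x_0$ commutes with $T$. Isomorphisms of rooted graphs preserve the root.

Primes refer to a second rooted graph $\Gamma'$, but we use the same letters for the operators of both graphs. As in [1], $W_0\simeq W_0'$ means that some bijective linear isometry $\varphi:W_0\to W_0'$ commutes with $A$ and every $E_i^*$. We define $V\simeq V'$ in the same way. In either case $\varphi x_0=E_0^*\varphi x_0\in\mathbb Cx_0'$, so after multiplying by a scalar **we always assume $\varphi x_0=x_0'$**.

### Results

**Theorem A.** *If $\Gamma$ is a rooted tree, then $W_0$ is spanned by the vectors $\underline Y$, where $Y$ runs over the $H$-orbits on $X$.*

**Theorem B.** *Let $\Gamma$ be a rooted tree and $\Gamma'$ a rooted graph.*

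1. *If $W_0\simeq W_0'$ and $\Gamma'$ is a tree, then $\Gamma\cong\Gamma'$.*
2. *If $W_0\simeq W_0'$, then $|X'|\le|X|$, with equality if and only if $\Gamma'$ is a tree.*
3. *If $V\simeq V'$, then $\Gamma\cong\Gamma'$.*

Theorem A is Theorem 4 of [1]. Theorem B(3) is the result announced in the abstract of [1], that $T$ recognizes the rooted tree.

Theorem 5 of [1] consists of B(1) and the assertion that $W_0\simeq W_0'$ alone forces $\Gamma'$ to be a tree. **That assertion is false** (Section 3), so Theorem 5 cannot be proved exactly as stated. Theorem B(2) gives the necessary and sufficient condition that was missing. All references to [1] are to the arXiv version; I have not compared the journal version.

### Previous work

The only earlier proof of Theorems A and B(1) that I know is in [1]. It has four stages.

1. It classifies the vertices of each level by the isomorphism type of the subtree below them, and proves that the projection onto each class lies in $T$.
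2. It describes the $H$-orbits recursively and obtains Theorem A, using these projections and the centralizer algebra of $H$.
3. Given $W_0\simeq W_0'$, it matches the projections of the two trees level by level.
4. It realizes the principal modules of the subtrees inside $W_0$, applies induction to these modules, and recovers their multiplicities from norms.

Later papers compare $T$ with the centralizer algebra of $H$ [2, 3]. For unrooted trees and the algebra generated by the adjacency and degree matrices, there are analogous theorems of McKay [4] and of Lu and Li [5]. These use leaf pruning, and the orbit theorem of [5] again constructs the projections onto subtree types inside the algebra.

### What is new

The proof in Section 2 replaces all four stages. Each vertex defines a character of one fixed monoid, the monoid of Dyck words, and this character determines the subtree below the vertex. The monoid is the same for all trees, so there are no projections to construct or match. The isomorphism $\varphi$ is applied only to multiples of $x_0$, so no modules of subtrees are needed. About orbits, we use only that isomorphic sibling subtrees can be exchanged. The one tool is Dedekind's lemma, whose three-line proof is included.

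To my knowledge, the counterexample, Theorem B(2) and the classification in the appendix are also new. The appendix is not used in the proofs of Theorems A and B.

Two ideas have precedents. Identity (2) below is the analogue for words of equation (13) of [1]. Also, the values of our characters count depth-preserving homomorphisms from rooted trees. Lemma 2 is thus an instance of Lovász's principle that homomorphism counts determine a structure [6], developed for trees in [7, 8]. I claim no novelty for its statement, and I use no result of those papers.

## 2. The proof

A *character* of a monoid $M$ is a map $\chi:M\to\mathbb C$ with $\chi(1)=1$ and $\chi(uw)=\chi(u)\chi(w)$.

**Lemma 1 (Dedekind, Artin).** *Distinct characters of a monoid are linearly independent.*

*Proof.* Take a shortest nontrivial relation $\sum_{j=1}^kc_j\chi_j=0$. Then $k\ge2$, and we can choose $u$ with $\chi_1(u)\ne\chi_2(u)$. Evaluating at $uw$ and subtracting $\chi_1(u)$ times the value at $w$ gives the shorter nontrivial relation $\sum_{j\ge2}c_j(\chi_j(u)-\chi_1(u))\chi_j=0$. ∎

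In any rooted graph, if $x\in X_i$ is adjacent to $y\in X_{i+1}$, we call $y$ a *child* of $x$ and $x$ a *parent* of $y$. Let $C(x)$ be the set of children of $x$. The operators
$$R=\sum_iE_{i+1}^*AE_i^*,\qquad L=\sum_iE_i^*AE_{i+1}^*$$
lie in $T$. They send a vertex to the sum of its children and to the sum of its parents, respectively.

Let $M$ be the monoid of *Dyck words*: the smallest set of words in the letters $L,R$ that contains the empty word and is closed under concatenation and under $w\mapsto LwR$. Each word acts on $V$ as an element of $T$.

In a rooted tree, every vertex $x$ is an eigenvector of every $w\in M$, say
$$wx=\chi_x(w)\,x.$$
Indeed, this property holds for the empty word and passes to concatenations. If it holds for $w$, then
$$wRx=\sum_{y\in C(x)}\chi_y(w)\,y. \tag{1}$$
Since $Ly=x$ for all $y\in C(x)$, it also holds for $LwR$, with
$$\chi_x(LwR)=\sum_{y\in C(x)}\chi_y(w). \tag{2}$$
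Eigenvalues on a common eigenvector multiply, so each $\chi_x$ is a character of $M$.

The *branch* at $x$ is the subtree formed by $x$ and its descendants, rooted at $x$.

**Lemma 2.** *Let $x,x'$ be vertices of the same rooted tree or of two rooted trees. If $\chi_x=\chi_{x'}$, then the branches at $x$ and $x'$ are isomorphic.*

*Proof.* By (2), $\sum_{y\in C(x)}\chi_y=\sum_{y'\in C(x')}\chi_{y'}$. By Lemma 1, each character occurs equally often on the two sides. So there is a bijection between the (possibly empty) sets $C(x)$ and $C(x')$ that preserves characters. By induction on the size of the branch at $x$, matched children have isomorphic branches. These isomorphisms, together with $x\mapsto x'$, give the required one. ∎

**Proof of Theorem B(1).** Applying $\varphi$ to $wx_0=\chi_{x_0}(w)x_0$ gives $wx_0'=\chi_{x_0}(w)x_0'$ for all $w\in M$. Hence $\chi_{x_0}=\chi_{x_0'}$, and Lemma 2 gives $\Gamma\cong\Gamma'$. ∎

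**Proof of Theorem A.** The group $H$ fixes $x_0$ and commutes with $T$. So every vector of $W_0$ is $H$-invariant, that is, a combination of orbit sums.

Conversely, put $\bar x=\sum_{h\in H}hx$, a positive multiple of the orbit sum of $x$. We have $\bar x_0\in W_0$. It therefore suffices to show that $\bar x\in W_0$ implies $\bar z\in W_0$ for each $z\in C(x)$.

Let $\ell$ be any linear functional on $V$ that vanishes on $W_0$. Applying $\sum_{h\in H}h$ and then $\ell$ to (1) gives
$$\sum_{y\in C(x)}\ell(\bar y)\,\chi_y(w)=\ell(wR\bar x)=0\qquad(w\in M).$$
By Lemma 1, the numbers $\ell(\bar y)$ with $y\in C(x)$ and $\chi_y=\chi_z$ add up to zero. For each such $y\neq z$, Lemma 2 gives an automorphism that exchanges the branches at $y$ and $z$ and fixes all other vertices, so $\bar y=\bar z$. Hence $\ell(\bar z)=0$. As $\ell$ was arbitrary, $\bar z\in W_0$. ∎

## 3. When the second graph is arbitrary

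**Counterexample to the first assertion of [1, Theorem 5].** Let $\Gamma$ be the tree on seven vertices whose root has two children, each of which has two children. Let $\Gamma'$ be the 4-cycle with any root. In each graph put $e_i=\underline{X_i}/\sqrt{|X_i|}$ for $i=0,1,2$. In both graphs,
$$Ae_0=\sqrt2\,e_1,\qquad Ae_1=\sqrt2\,(e_0+e_2),\qquad Ae_2=\sqrt2\,e_1,\qquad E_i^*e_j=\delta_{ij}e_j.$$
So $e_0,e_1,e_2$ is an orthonormal basis of each principal module, and the generators have the same matrices in the two bases. Thus $W_0\simeq W_0'$, but $\Gamma'$ is not a tree.

The error in [1] is the deduction that $\Gamma'$ has no cycles from equations (17) and (18) there. The first of those equations holds in every rooted graph, and the second in every bipartite one.

**Proof of Theorem B(2).** In the tree $\Gamma$ we have $\underline X=\sum_iR^ix_0\in W_0$. Put
$$\sigma=\varphi\underline X=\sum_iR^ix_0'.$$
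The coordinate $\sigma(y)$ is the number of shortest paths from $x_0'$ to $y$, so $\sigma(y)\ge1$. Therefore $|X|=\|\sigma\|^2\ge|X'|$, with equality exactly when $\sigma=\underline{X'}$. This is the case if $\Gamma'$ is a tree. Conversely, if equality holds, the number of edges of $\Gamma'$ is
$$\tfrac12\langle A\sigma,\sigma\rangle=\tfrac12\langle A\underline X,\underline X\rangle=|X|-1=|X'|-1.$$
Since $\Gamma'$ is connected, it is a tree. ∎

**Proof of Theorem B(3).** The isomorphism $\varphi:V\to V'$ sends $x_0$ to $x_0'$, so it maps $W_0$ onto $W_0'$. Also $|X|=\dim V=\dim V'=|X'|$. Apply B(2) and then B(1). ∎

This completes the proofs of Theorems A and B.

## Appendix. The trees for which the original statement holds

The following result has no counterpart in [1]. Call two distinct children of a vertex *twins* if their branches are isomorphic.

**Theorem C.** *For a rooted tree $\Gamma$ the following are equivalent.*

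*(a) Every rooted graph $\Gamma'$ with $W_0\simeq W_0'$ is isomorphic to $\Gamma$.*

*(b) Every vertex of $\Gamma$ that has twin children is fixed by $H$.*

**Proof that (a) implies (b).** Suppose a vertex $a$ has twin children with branch $S$, and $b\ne a$ lies in the orbit of $a$. Then $b$ also has two such children. Delete these four branches, and add one copy of $S$ whose root is joined to both $a$ and $b$. The resulting rooted graph $\Gamma'$ has fewer vertices than $\Gamma$.

Define $\psi:V'\to V$ by fixing the common vertices and sending each vertex of the new copy of $S$ to half the sum of its four old copies. This is an isometric embedding that commutes with every $E_i^*$. Comparing neighbours shows that $A\psi v=\psi Av$ when $v$ is a vertex other than $a,b$, and when $v=a+b$. So this equation holds whenever $v(a)=v(b)$. In particular it holds whenever $\psi v\in W_0$, since the vectors of $W_0$ are $H$-invariant.

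By induction on length, $\psi(tx_0')=tx_0$ for every product $t$ of generators. Thus $\psi$ restricts to an isomorphism $W_0'\to W_0$, and (a) fails. ∎

**Proof that (b) implies (a).** Let $\varphi:W_0\to W_0'$ be an isomorphism, and let $\sigma$ be as in Section 3. We have $E_i^*AE_i^*\sigma=\varphi(E_i^*AE_i^*\underline X)=0$, and all coordinates of $\sigma$ are positive. So $\Gamma'$ has no edge inside a level.

Call a vertex of $\Gamma'$ *good* if each of its proper descendants has exactly one parent. If $x_0'$ is good, then $\Gamma'$ is a tree and B(1) applies. The argument for (1) and (2) shows that every good vertex is an eigenvector of every Dyck word. Inequalities between vectors are meant coordinatewise. It suffices to prove the following claim and take $Z=\{x_0\}$.

**Claim.** *If $Z$ is an $H$-orbit and $f=\varphi\underline Z\ge0$, then every vertex in the support of $f$ is good.*

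Here $\varphi\underline Z$ is defined by Theorem A. We use induction on the size of the branches at the vertices of $Z$.

Let $Y_1,\dots,Y_k$, with $k\ge0$, be the orbits formed by the children of vertices of $Z$. Each vertex of $Z$ has the same number $m_j\ge1$ of children in $Y_j$. The vertices of $Y_j$ share a character $\chi_j$. These characters are distinct, since siblings with equal characters lie in one orbit by Lemma 2. With $f_j=\varphi\underline{Y_j}$, we have
$$Rf=\sum_jf_j,\qquad Lf_j=m_jf,\qquad wf_j=\chi_j(w)f_j\quad(w\in M).$$

Choose finitely many Dyck words, including the empty word, that separate the $\chi_j$. Let $N$ be a combination of them with generic positive coefficients. Then $N$ acts on $V'$ as a nonnegative matrix, and $Nf_j=\lambda_jf_j$ with the $\lambda_j$ positive and distinct. Number the orbits so that $\lambda_1>\dots>\lambda_k$.

*Step 1: each $f_j$ is nonnegative, and each vertex in its support is good and lies in the support of no other $f_l$.*

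Assume this for all indices below $j$. Then $g=f_j+\dots+f_k$ is obtained from $Rf\ge0$ by setting some coordinates to zero. Hence $g\ge0$, and
$$f_j=\lim_{n\to\infty}(N/\lambda_j)^ng\ge0.$$
By the Claim for $Y_j$, each $y$ in the support of $f_j$ is good. Transposes of Dyck words are Dyck words, so $N^{\mathsf T}y=\mu y$ for some $\mu$. Thus $\lambda_lf_l(y)=(Nf_l)(y)=\mu f_l(y)$ for all $l$. This gives $\mu=\lambda_j$, and $f_l(y)=0$ for $l\ne j$.

*Step 2: each vertex $x$ in the support of $f$ is good.*

Let $y$ be a child of $x$. Then $(Rf)(y)>0$. By Step 1, $y$ is good and $(Rf)(y)=f_j(y)$ for some $j$. It remains to show that $y$ has only one parent. For every parent $p$ of $y$,
$$m_jf(p)=(Lf_j)(p)\ \ge\ f_j(y)=\sum_{q\text{ parent of }y}f(q)\ >\ 0. \tag{3}$$
So all parents of $y$ lie in the support of $f$.

If $|Z|>1$, then $m_j=1$ by (b), and (3) forces $p$ to be the only parent. If $|Z|=1$, then
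$$\sum_{v\in X'}f(v)\le\langle f,\sigma\rangle=\langle\underline Z,\underline X\rangle=1=\sum_{v\in X'}f(v)^2.$$
As $f\ge0$, its support is a single vertex, and again $y$ has one parent. This proves the Claim and the theorem. ∎
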